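\documentclass[11pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\HJ}{\mathit{HJ}}

\begin{document}

\title{List Hales--Jewett and van der Waerden numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study list colouring versions of the theorems of Hales and Jewett, van der Waerden and Schur. For every fixed list size, the list Hales--Jewett number of an alphabet with $t$ letters is $t^{2+o(1)}$, and in fact at most $(1+o(1))t^2$, while the ordinary number is superexponential. The list van der Waerden number is at most $t^{(1+o(1))t}$, again whatever the list size. Both upper bounds follow from a general theorem: as $r$ grows, the degree which forces an almost regular linear $r$-uniform hypergraph not to be $k$-choosable is $r^{(1+o(1))r}$ for every fixed $k\ge 2$. The main tool is a container lemma for small hitting sets, proved by polynomial approximation.
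\end{abstract}

\section{Introduction}

Most statements of Ramsey theory say that some explicit hypergraph has large chromatic number, and each of them has a counterpart for list colourings. Suppose that every vertex $v$ of a hypergraph is given a list $L_v$ of $k$ colours. The hypergraph is \emph{$k$-choosable} if, whatever the lists, one can pick a colour from each list without creating a monochromatic edge. Alon \cite{alon} proved that graphs of large average degree are not $k$-choosable. Saxton and Thomason \cite{ST} extended this to \emph{linear} hypergraphs, those in which two edges share at most one vertex, using the method of containers (see also \cite{BMS}).

Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o \cite{ABKKS} brought this point of view to Ramsey's theorem. By combining containers with random lists, they showed that the list Ramsey number $R_\ell(H,k)$ of a fixed hypergraph $H$ is at most exponential in $k$, even when the ordinary Ramsey number is of tower type. Fox, He, Luo and Xu \cite{FHLX} proved an exponential lower bound for every non-partite $H$. The paper \cite{ABKKS} ends by suggesting that other classical results, such as the theorems of Schur and van der Waerden, be studied in the same way. We do so here, and include the Hales--Jewett theorem \cite{HJ}.

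Recall that a \emph{combinatorial line} in $[t]^n$ is obtained by fixing the letters outside a non-empty set of coordinates, and letting the coordinates in this set, the \emph{wildcards}, run through $[t]$ together.

\begin{defn*}
The \emph{list Hales--Jewett number} $\HJ_\ell(t,k)$ is the least $n$ for which the hypergraph of combinatorial lines in $[t]^n$ is not $k$-choosable. The \emph{list van der Waerden number} $W_\ell(t,k)$ and the \emph{list Schur number} $S_\ell(k)$ are the least $N$ for which the hypergraph on $[N]$ formed by the $t$-term arithmetic progressions, respectively by the solutions of $x+y=z$, is not $k$-choosable.
\end{defn*}

Equal lists give the ordinary numbers $\HJ(t,k)$, $W(t,k)$ and $S(k)$, which are therefore upper bounds. For the first two, the regime of most interest has a fixed number of colours and $t$ tending to infinity. The uniformity of the hypergraph then grows while the lists stay short, which is the opposite of the situation in \cite{ABKKS,ST}.

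\subsection{Results}

\subsubsection{Lines}
The ordinary Hales--Jewett numbers are poorly understood. Shelah's upper bound \cite{shelah} is an iterated tower function. In the other direction, $W(t,k)\le (t-1)\HJ(t,k)+1$, and OpenAI \cite{openai} recently proved that
\begin{equation}\label{eq:openai}
W(t,k)>t^{\,ct\lfloor \log_2k\rfloor}
\end{equation}
for an absolute constant $c>0$, all $k\ge2$ and all large $t$. We determine the list version up to a logarithmic factor, and find that it is essentially quadratic.

\begin{thm}\label{thm:hj}
For every fixed $k\ge2$, as $t$ tends to infinity,
$$\left(\frac{\log k}{4}-o(1)\right)\frac{t^2}{\log t}\le \HJ_\ell(t,k)\le(1+o(1))t^2.$$
\end{thm}

\subsubsection{Progressions and Schur triples}
The leading term of the upper bound in Theorem \ref{thm:hj} does not depend on $k$. The same happens for progressions.

\begin{thm}\label{thm:vdw}
For every fixed $k\ge2$, as $t$ tends to infinity,
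$$k^{(1-o(1))t}\le W_\ell(t,k)\le t^{(1+o(1))t}.$$
\end{thm}

By \eqref{eq:openai}, ordinary van der Waerden numbers do not behave like this. Indeed, there is an absolute constant $C$ such that $W_\ell(t,k)\le W(t,k)^{C/\log k}$ for every fixed $k\ge 2$ and all large $t$.

For Schur's theorem the only parameter is $k$. Schur's own construction gives $S(k)>3^k/2$, and the list version is exponentially smaller.

\begin{thm}\label{thm:schur}
As $k$ tends to infinity, $(3/2)^k\le S_\ell(k)\le(9/4+o(1))^k$.
\end{thm}

\subsubsection{Linear hypergraphs}
The upper bounds in Theorems \ref{thm:hj} and \ref{thm:vdw} use nothing about lines or progressions except their degrees. Call a hypergraph \emph{almost regular} if its maximum degree is at most twice its average degree. The following is our main result.

\begin{thm}\label{thm:main}
Let $k\ge2$ be fixed and let $r$ be sufficiently large.
\begin{itemize}
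\item[(a)] No almost regular linear $r$-uniform hypergraph of average degree at least $(r\log^{4k+5}r)^r$ is $k$-choosable.
\item[(b)] There is a $2$-choosable almost regular linear $r$-uniform hypergraph of average degree at least $(r/\log^2r)^r$.
\end{itemize}
\end{thm}

So the threshold is $r^{(1+o(1))r}$ for every fixed list size. Part (a) also applies to Ramsey's theorem itself. The copies of the simplex $K_r^{(r-1)}$ in $K_n^{(r-1)}$ form a linear $r$-uniform hypergraph which is regular of degree $n-r+1$, so $R_\ell(K_r^{(r-1)},k)\le r^{(1+o(1))r}$ for fixed $k$.

The closest earlier result is due to Saxton and Thomason \cite{ST}. For fixed $r$ and $k\to\infty$, they showed that degree $r^{(1+o(1))k(r-1)}$ prevents a regular linear $r$-uniform hypergraph from being $k$-choosable. M\'eroueh and Thomason \cite{MT} found that random $r$-partite hypergraphs do not match this bound when $r$ is large. For growing $r$ one can run the argument of \cite{ST} with the efficient container lemmas of Balogh and Samotij \cite{BS} or Campos and Samotij \cite{CS}. This leads to degree $r^{O(kr)}$, and so already to a bound of the form $O(kt^2)$ in Theorem \ref{thm:hj}. What is new in Theorem \ref{thm:main} is the correct exponent, in which $k$ does not appear.

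The factor $k$ arises because a container may miss only a $1/r$ fraction of the vertices, and a random list detects this with probability about $r^{-k}$. To avoid it we show that such small hitting sets are much cheaper to describe than general containers (Lemma \ref{lem:hitting}). The reason is that the conjunction of $r$ bits is very well approximated by a polynomial of degree a small fraction of $r$.

The paper is arranged as follows. Subsection \ref{s:lists} contains a lemma on random lists, and Subsections \ref{s:containers} and \ref{s:hitting} contain the two container lemmas. We prove Theorem \ref{thm:main} in Subsection \ref{s:main} and the other three theorems in Subsection \ref{s:applications}. Section \ref{s:concluding} discusses what remains open. Logarithms are natural unless a base is shown.

\section{Bounds for list colourings}

\subsection{Random lists}\label{s:lists}

Let $V$ be a set of $n$ vertices, and give each vertex $v$ an independent uniformly random $k$-subset $L_v$ of $[K]$. For a tuple $\mathbf Z=(Z_1,\dots,Z_K)$ of subsets of $V$, we say that $\mathbf Z$ \emph{traps} $v$ if $v\in Z_c$ for every $c\in L_v$. Let $z(v)$ be the number of $c$ with $v\in Z_c$, and put
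$$\mu(\mathbf Z)=\sum_{v\in V}\left(\frac{\max(z(v)-k,0)}{K}\right)^k.$$
By convexity,
\begin{equation}\label{eq:convex}
\text{if }\ \sum_c|Z_c|\ge xKn\ \text{ and }\ x\ge 2k/K,\ \text{ then }\ \mu(\mathbf Z)\ge(x/2)^kn.
\end{equation}
The next lemma is the usual way in which containers are combined with random lists, as in \cite{ABKKS,ST}.

\begin{lem}\label{lem:lists}
Let $\mathcal Z$ be a family of tuples such that $\mu(\mathbf Z)\ge\mu$ for all $\mathbf Z\in\mathcal Z$ and $\log|\mathcal Z|\le\mu/16$. With probability at least $1-e^{-\mu/16}$, every member of $\mathcal Z$ traps at least $\mu/2$ vertices.
\end{lem}
\begin{proof}
A given tuple traps $v$ with probability $\binom{z(v)}k/\binom Kk\ge(\max(z(v)-k,0)/K)^k$, independently for different $v$. By Chernoff's bound it traps fewer than $\mu/2$ vertices with probability at most $e^{-\mu/8}$. Now take a union bound.
\end{proof}

\subsection{Containers}\label{s:containers}

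From here until the end of the proof of Theorem \ref{thm:main}(a), $k$ is fixed, $r$ is large, and implicit constants may depend on $k$. We let $G=(V,E)$ be an almost regular linear $r$-uniform hypergraph with $n$ vertices and average degree $d\ge(r\log^{4k+5}r)^r$. Thus $|E|=dn/r$, all degrees are at most $2d$, and linearity gives $n\ge d\ge r^r$. Set
$$K=16kr,\qquad \eta=\log^{-2}r,\qquad \sigma=\log^{-2k-2}r,\qquad p=\sigma/K,$$
and note that $d\ge(3/(p\sigma))^r$.

We first need containers which span an exponentially small proportion of the edges. We cannot afford to lose a power of $r$ in the size of the fingerprints, so we give a direct argument. As in the method of Kleitman and Winston \cite{KW}, we repeatedly discard vertices of high degree. All these degrees are estimated from one random sample of the independent set.

\begin{lem}\label{lem:containers}
There are a set $\mathcal A$ with $\log|\mathcal A|\le n/r^2$ and a function $\Phi$ with the following property. For every independent set $I$ of $G$ there are $T,X\subseteq I$ and $\alpha\in\mathcal A$ such that $|T|\le3\sigma|I|$, $|X|\le8pn$, and the set $\Phi(T,X,\alpha)$ contains $I$ and spans at most $e^{-r}|E|$ edges.
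\end{lem}

\begin{proof}
Fix an ordering of the vertices of each edge, and let $\delta=r^{-9}$. We first construct a container for $I$, and then show how to describe it.

\medskip\noindent\textbf{Step 1: the container.}
We start with $C=V$ and shrink $C$ in rounds, always keeping $I\subseteq C$. For $0\le j\le r$, let $F_j$ be the number of edges inside $C$ whose first $j$ vertices lie in $I$. We stop when $F_0\le e^{-r}|E|$.

Suppose that we have not stopped. Since $F_r=0$, there is a least $j\ge1$ with $F_j<pF_{j-1}$. Writing $F=F_{j-1}$, we have
\begin{equation}\label{eq:F}
F\ge p^{j-1}F_0\ge(p/e)^r|E|.
\end{equation}
Let $h(v)$ be the number of edges counted by $F$ whose $j$-th vertex is $v$. Then $h\le2d$, $\sum_vh(v)=F$ and $\sum_{v\in I}h(v)<pF$. For $\lambda>0$ put $B_\lambda=\{v:h(v)\ge\lambda\}\subseteq C$. We claim that some $\lambda$ with $B_\lambda\neq\emptyset$ satisfies
\begin{itemize}
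\item[(i)] $\lambda\ge F/(4n)$,
\item[(ii)] $|B_\lambda\cap I|\le4p|B_\lambda|$,
\item[(iii)] $|B_{(1-\delta)\lambda}\setminus B_{(1+\delta)\lambda}|\le12\delta|B_\lambda|$,
\item[(iv)] $\lambda|B_\lambda|\ge F/r^3$.
\end{itemize}
To see this, choose $\lambda$ at random with density $|B_\lambda|/F$ on $(0,2d]$. This density is at most $n/F$, so (i) fails with probability at most $1/4$. The expectation of $|B_\lambda\cap I|/|B_\lambda|$ is less than $p$, and that of $|B_{(1-\delta)\lambda}\setminus B_{(1+\delta)\lambda}|/|B_\lambda|$ is at most $\frac1{1-\delta}-\frac1{1+\delta}\le3\delta$. By Markov's inequality, (ii) and (iii) each fail with probability at most $1/4$. Finally, by \eqref{eq:F}, the probability that (i) holds and (iv) fails is at most
$$\int_{F/(4n)}^{2d}\frac{d\lambda}{r^3\lambda}\le\frac{\log\big(8r(e/p)^r\big)}{r^3}\le\frac1r.$$
This proves the claim. We fix such a $\lambda$, write $B=B_\lambda$, and end the round by deleting $B\setminus I$ from $C$.

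No $F_i$ ever increases. By (ii) and (iv), the round decreases $F_{j-1}$ by at least $\lambda|B|/2\ge F_{j-1}/(2r^3)$. In view of \eqref{eq:F}, each value of $j$ is used at most $2r^4\log(e/p)+1\le r^5$ times. So there are at most $r^6$ rounds.

Let $X$ be the union of the sets $B\cap I$ over all rounds. The sets $B\setminus I$ are pairwise disjoint, and $|B\cap I|\le8p|B\setminus I|$ by (ii). Hence $|X|\le8pn$. Note that $B\setminus I=B\setminus X$ in every round.

\medskip\noindent\textbf{Step 2: the description.}
With the whole process fixed, let $T$ contain each vertex of $I$ independently with probability $\sigma$. Consider one round. Let $Y(v)$ be the number of edges inside the current set $C$ whose first $j-1$ vertices lie in $T$ and whose $j$-th vertex is $v$. The edges through $v$ are otherwise disjoint, so $Y(v)$ is binomial with parameters $h(v)$ and $\sigma^{j-1}$. Put
$$b=\lceil\sigma^{j-1}\lambda\rceil\qquad\text{and}\qquad\widehat B=\{v:Y(v)\ge b\}.$$
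Suppose that $v\notin B_{(1-\delta)\lambda}\setminus B_{(1+\delta)\lambda}$. By Chebyshev's inequality, (i) and \eqref{eq:F}, the probability that $v\in B\triangle\widehat B$ is at most
$$\frac{h(v)}{\sigma^{j-1}(h(v)-\lambda)^2}\le\frac{2}{\delta^2\lambda\sigma^r}\le\frac{8r}{\delta^2d}\left(\frac e{p\sigma}\right)^r\le\frac{8r}{\delta^2}\left(\frac e3\right)^r.$$
The expected number of such errors, over all vertices and rounds, is therefore at most $\delta n/3$. By Markov's inequality we can fix $T$ with $|T|\le3\sigma|I|$ for which there are at most $\delta n$ of them. Together with (iii), this gives $|B\triangle\widehat B|\le13\delta n$ in every round.

Let $\alpha$ be the sequence which lists $j$, $b$ and $B\triangle\widehat B$ for each round. Given $T$, $X$, $\alpha$ and the current set $C$, we can compute $\widehat B$, then $B$, and then the next set $C\setminus(B\setminus X)$. So the final set $C$ is a function of $(T,X,\alpha)$. Since $b\le2d+1\le3n$ and $n\ge r^r$, the logarithm of the number of possible sequences $\alpha$ is $O(r^6\delta n\log r)$, which is at most $n/r^2$.
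\end{proof}

\subsection{Small hitting sets}\label{s:hitting}

The complement of a container meets almost all edges. We now show that, if this complement is small, then it nearly contains a set of size at least $n/(4r)$ taken from a far smaller family. We use a special case of a known fact about polynomial approximation \cite{KLS,BCWZ}, and include the short proof.

\begin{lem}\label{lem:poly}
For every $\gamma>0$ there is $c>0$ such that, for all large $r$, some real polynomial $q$ of degree at most $\gamma r$ satisfies $q(0)=1$ and $|q(x)|\le e^{-cr}$ for $x=1,\dots,r$.
\end{lem}
\begin{proof}
Let $\beta>0$ be small in terms of $\gamma$, and put $m=\lceil\beta^4r\rceil$ and $u=\lceil\beta r\rceil$. With $P_u$ the Chebyshev polynomial of degree $u$, let
$$q(x)=\frac{P_u\big(\frac{r+m-2x}{r-m}\big)}{P_u\big(\frac{r+m}{r-m}\big)}\prod_{i=1}^m\left(1-\frac xi\right).$$
Then $q(0)=1$, and $q$ vanishes at $1,\dots,m$. For an integer $x$ with $m<x\le r$, the numerator is at most $1$ in absolute value, and the product has absolute value $\binom{x-1}m\le(er/m)^m\le e^{\beta^3r}$. The denominator is at least $\frac12\big(\frac{\sqrt r+\sqrt m}{\sqrt r-\sqrt m}\big)^u\ge\frac12e^{2\beta^3r}$. So we may take $c=\beta^3/2$.
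\end{proof}

\begin{lem}\label{lem:hitting}
There is a family $\mathcal D$ of subsets of $V$ with $\log|\mathcal D|\le r^{-k-2}n$ such that the following holds. If $|Z|\le2\eta n$ and at most $e^{-r}|E|$ edges are disjoint from $Z$, then some $D\in\mathcal D$ satisfies
$$|D|\ge\frac n{4r}\qquad\text{and}\qquad|D\setminus Z|\le16r^{-k-3}n.$$
\end{lem}

Before the proof, let us explain the idea. We weight each edge by a small factor for each of its vertices in $Z$. Since $Z$ is small, the total weight is still $e^{-o(r)}|E|$. Since almost all edges meet $Z$, the vertices of unusually large weighted degree mostly belong to $Z$. So it is enough to know the weighted degrees up to an error of $e^{-o(r)}d$. By Lemma \ref{lem:poly}, to this precision they are low-degree polynomials in the indicator function of $Z$, and can be estimated from a very sparse sample. Recovering bits from a random sample through disjoint local tests is also the idea of the Katz--Trevisan bound for locally decodable codes \cite{KT}.

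\begin{proof}
Put
$$s=r^{-k-5},\qquad\rho=r^{-k-4},\qquad\theta=s^{8\eta r}=e^{-8(k+5)r/\log r}.$$

\noindent\textbf{Step 1: a polynomial.}
For $z\in\{0,1\}^{r-1}$, write $|z|$ for the number of ones. The function
$$s^{|z|}=\prod_i\big(s+(1-s)(1-z_i)\big)$$
is a convex combination of the functions $\prod_{i\in U}(1-z_i)$ with $U\subseteq[r-1]$. Replace each of these by $q(\sum_{i\in U}z_i)$, where $q$ comes from Lemma \ref{lem:poly} with $\gamma=1/(4k+16)$. Since $\theta=e^{-o(r)}$, we obtain a symmetric multilinear polynomial $Q$ of degree at most $\gamma r$ with
\begin{equation}\label{eq:approx}
\big|Q(z)-s^{|z|}\big|\le\theta/8\qquad\text{for all }z\in\{0,1\}^{r-1}.
\end{equation}
In particular $|Q|\le2$ on the cube. By inclusion--exclusion, the coefficient of a monomial of degree $i$ is at most $2^{i+1}$ in absolute value, so the absolute values of the coefficients sum to at most $2\cdot3^r$. Consequently,
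\begin{equation}\label{eq:size}
|Q(z/\rho)|\le2\cdot3^r\rho^{-\gamma r}=2\cdot3^rr^{r/4}\le r^{r/3}\qquad\text{for all }z\in\{0,1\}^{r-1}.
\end{equation}

\noindent\textbf{Step 2: building $D$.}
We start with $D=\emptyset$ and enlarge it in rounds until $|D|\ge n/(4r)$. Suppose that $|D|<n/(4r)$, and let $E_D$ be the set of edges disjoint from $D$. Then $|E_D|\ge|E|-2d|D|\ge|E|/2$. Define
$$f(D)=\sum_{A\in E_D}s^{|A\cap Z|}\qquad\text{and}\qquad h(v)=\sum_{A\in E_D,\ v\in A}s^{|(A\setminus\{v\})\cap Z|},$$
and write $f=f(D)$. The average of $|A\cap Z|$ over $A\in E_D$ is at most $2d|Z|/(|E|/2)\le8\eta r$. By Jensen's inequality,
\begin{equation}\label{eq:f}
f\ge\theta|E|/2.
\end{equation}
Let $\lambda$ be the integer power of $2$ with $f/(16sn)<\lambda\le f/(8sn)$. By \eqref{eq:f} and $f\le|E|$ we have $\theta d\le\lambda\le d/s$, so $\lambda$ is one of at most $r$ numbers which do not depend on $Z$. In Step 3 we will choose a set $B$ with
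\begin{equation}\label{eq:B}
\{v:h(v)\ge2\lambda\}\subseteq B\subseteq\{v:h(v)\ge\lambda\}.
\end{equation}
The round ends by adding $B$ to $D$.

An edge of $E_D$ which avoids $B$ either avoids $Z$ or contains a vertex of $Z\setminus B$. Therefore, by \eqref{eq:f} and \eqref{eq:B},
$$f(D\cup B)\le e^{-r}|E|+\sum_{v\in Z\setminus B}s\,h(v)\le\frac f4+2\lambda sn\le\frac f2.$$
As \eqref{eq:f} holds at the start of every round, there are at most $\log_2(2/\theta)+1\le r$ rounds. Moreover $\sum_{v\notin Z}h(v)\le rf$, and so $|B\setminus Z|\le rf/\lambda\le16rsn$. Summing over the rounds, the final set satisfies $|D\setminus Z|\le16r^2sn=16r^{-k-3}n$.

\medskip\noindent\textbf{Step 3: choosing and describing $B$.}
In each round, take a new sample $T$ containing each vertex of $Z$ independently with probability $\rho$. For $A\in E_D$ and $v\in A$, let $z_{A,v}\in\{0,1\}^{r-1}$ record which vertices of $A\setminus\{v\}$ lie in $T$. Put
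$$\widehat h(v)=\sum_{A\in E_D,\ v\in A}Q(z_{A,v}/\rho).$$
Since $Q$ is multilinear, the expectation of each term is the value of $Q$ at the indicator vector of $Z$ on $A\setminus\{v\}$. By \eqref{eq:approx}, the expectation of $\widehat h(v)$ is thus within $\theta d/4$ of $h(v)$. The terms are independent because $G$ is linear, so by \eqref{eq:size} the variance is at most $2dr^{2r/3}$. Chebyshev's inequality and $d\ge r^r$ now give
$$\mathbb P\left(|\widehat h(v)-h(v)|>\theta d/2\right)\le\frac{32r^{2r/3}}{\theta^2d}\le\rho.$$
We can therefore fix $T$ with $|T|\le3\rho n$ such that $|\widehat h(v)-h(v)|\le\theta d/2\le\lambda/2$ for all but at most $3\rho n$ vertices $v$. Altering the set $\{v:\widehat h(v)\ge3\lambda/2\}$ on these exceptional vertices only, we obtain a set $B$ satisfying \eqref{eq:B}.

This set is determined by the current $D$, by $\lambda$, by $T$ and by the set of altered vertices. Let $\mathcal D$ consist of all sets which can be produced from at most $r$ rounds of such data. Then $\log|\mathcal D|=O(r\rho n\log r)$, which is at most $r^{-k-2}n$.
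\end{proof}

\subsection{Linear hypergraphs}\label{s:main}

We are now ready to prove the main result. The lists will be tested twice, first against the containers and then against the family $\mathcal D$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\mathcal Z_1$ consist of all tuples $(Z_1,\dots,Z_K)$ with $\sum_c|Z_c|\ge\eta Kn$ which have the form $Z_c=V\setminus\Phi(T_c,X_c,\alpha_c)$, where $\alpha_c\in\mathcal A$, $\sum_c|T_c|\le3\sigma n$ and $\sum_c|X_c|\le8\sigma n$. The tuples $(T_c)$ and $(X_c)$ are subsets of $V\times[K]$ of size $O(\sigma n)$. Since $\sigma\log r=\eta^k/\log r$, we get
$$\log|\mathcal Z_1|=O\big(\sigma n\log(K/\sigma)\big)+O(Kn/r^2)=o(\eta^kn).$$
Let $\mathcal Z_2$ consist of all tuples $(D_1,\dots,D_K)$ of members of $\mathcal D\cup\{\emptyset\}$ with $\sum_c|D_c|\ge Kn/(8r)$. Then
$$\log|\mathcal Z_2|=O(Kr^{-k-2}n)=o(r^{-k}n).$$
Both $\eta$ and $1/(8r)$ are at least $2k/K$. By \eqref{eq:convex} and Lemma \ref{lem:lists}, there are lists of size $k$ in $[K]$ for which every member of $\mathcal Z_1$ traps a vertex, and every member of $\mathcal Z_2$ traps at least $(16r)^{-k}n/2$ vertices.

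Suppose that there is a colouring from these lists with no monochromatic edge, and let $I_1,\dots,I_K$ be its colour classes. Apply Lemma \ref{lem:containers} to each $I_c$, and let $Z_c$ be the complement of the resulting container. The sets given by the lemma satisfy $\sum_c|T_c|\le3\sigma n$ and $\sum_c|X_c|\le8pKn=8\sigma n$. No vertex is trapped by $(Z_1,\dots,Z_K)$, because a vertex of colour $c$ lies outside $Z_c$. So this tuple is not in $\mathcal Z_1$, which means that $\sum_c|Z_c|<\eta Kn$.

It follows that $|Z_c|\le2\eta n$ for at least half of the colours. For each of them, Lemma \ref{lem:hitting} provides a set $D_c$. For the other colours put $D_c=\emptyset$. Then $(D_1,\dots,D_K)\in\mathcal Z_2$. A vertex of colour $c$ trapped by this tuple lies in $D_c\cap I_c\subseteq D_c\setminus Z_c$. The number of trapped vertices is therefore at most $16Kr^{-k-3}n=O(r^{-k-2}n)$, which contradicts the choice of the lists.
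\end{proof}

For part (b) we take a random partite hypergraph and treat popular and unpopular colours separately, in the spirit of \cite{AK,MT}.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $h=\lceil r/\log r\rceil$ and $d=\lfloor(h/20)^{r-h-3}\rfloor$. Since $r^h\le re^r$, we have $3d/4\ge(r/\log^2r)^r$. Take disjoint sets $V_1,\dots,V_r$ of size $m$, where $m$ tends to infinity with $r$ fixed, and put $n=rm$. Choose $dm$ edges independently, each having one uniformly random vertex in each part. We claim that with high probability
\begin{equation}\label{eq:sparse}
\text{every set of $u\le2n/h$ vertices spans at most $u/(h+2)$ edges.}
\end{equation}
By the AM--GM inequality, a random edge lies in a given $u$-set with probability at most $(u/n)^r$. With $q=\lfloor u/(h+2)\rfloor+1$, the probability that \eqref{eq:sparse} fails for a given $u\ge1$ is at most
$$\binom nu\binom{dm}q\left(\frac un\right)^{rq}\le\left(e^{h+3}d\left(\frac un\right)^{r-h-3}\right)^q\le\left(\frac{hu}{20n}\right)^q,$$
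where we used $hu/(20n)\le1/10$. This bound is at most $10^{-u/(h+2)}$, and it tends to $0$ for each fixed $u$. So its sum over $u$ tends to $0$, as claimed.

The expected number of pairs of edges sharing two vertices is bounded as $m$ grows. By Chernoff's bound, the expected proportion of edges containing a vertex of degree above $3d/2$ is at most $re^{-d/20}$. Hence there is an outcome in which \eqref{eq:sparse} holds and deleting at most a quarter of the edges leaves a linear hypergraph of maximum degree at most $3d/2$. This hypergraph has average degree at least $3d/4$, so it is almost regular.

Now let lists of size $2$ be given. Call a colour \emph{popular} if it appears in more than $2n/h$ lists. There are fewer than $h$ popular colours, so we can forbid each of them on a different one of the parts $V_1,\dots,V_h$.

Consider the pairs $(c,A)$ where $c$ is unpopular and $A$ is an edge all of whose lists contain $c$. By \eqref{eq:sparse}, the edges of any $q$ pairs with the same colour cover at least $(h+2)q$ vertices. At least $2q$ of these are outside $V_1\cup\dots\cup V_h$. Each vertex has only two colours in its list, so the edges of any $q$ pairs whatsoever cover at least $q$ vertices outside $V_1\cup\dots\cup V_h$. By Hall's theorem we can assign to the pairs $(c,A)$ distinct vertices of $A\setminus(V_1\cup\dots\cup V_h)$. We forbid $c$ at the vertex assigned to $(c,A)$.

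Every vertex has at most one forbidden colour. Giving each vertex a colour from its list which is not forbidden, we create no monochromatic edge.
\end{proof}

\subsection{Lines, progressions and Schur triples}\label{s:applications}

The lower bounds in Theorems \ref{thm:hj} and \ref{thm:vdw} come from the local lemma of Erd\H{o}s and Lov\'asz \cite{EL}. For lines we first reduce the degrees by keeping only half of each line, a device familiar from Beck's work on tic-tac-toe \cite{beck}.

\begin{proof}[Proof of Theorem \ref{thm:hj}]
For the upper bound fix $0<\eps<1$, and let $m=\lceil(1+\eps)t\rceil$, $w=\lceil t^2/\log t\rceil$ and $n=tm+w$. Consider the lines in $[t]^n$ which have $w$ wildcards and in which every letter is fixed exactly $m$ times. Their points are the words in which one letter occurs $m+w$ times and every other letter $m$ times. Two points lie on at most one combinatorial line, so these lines form a linear $t$-uniform hypergraph. It is regular of degree
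$$\binom{m+w}m\ge\left(\frac wm\right)^m\ge\left(\frac t{3\log t}\right)^{(1+\eps)t}\ge(t\log^{4k+5}t)^t.$$
By Theorem \ref{thm:main}(a) it is not $k$-choosable. Hence $\HJ_\ell(t,k)\le(1+\eps+o(1))t^2$.

For the lower bound, note that in any line of $[t]^n$ at least $j=\lceil t/2\rceil$ letters are fixed at most $2n/t$ times. Choose $j$ such letters, and select the $j$ points of the line at which the wildcards take these values. A line for which a given point is selected is determined by a letter $i$ and by the set of coordinates fixed to $i$. So each point is selected for at most
$$\Delta=t\sum_{a\le2n/t}\binom na\le t(et/2)^{2n/t}$$
lines. Colour each point uniformly at random from its list. The selected points of a line are monochromatic with probability at most $k^{1-j}$. By the local lemma, some colouring has no monochromatic line provided that $ek^{1-j}(j\Delta+1)\le1$. This holds for $n\le(\frac14\log k-o(1))t^2/\log t$.
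\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vdw}]
Let $m=2\lceil(t\log^{4k+5}t)^t\rceil$ and $N=2t^2m$. Consider the progressions
$$a,\ a+b,\ \dots,\ a+(t-1)b\qquad\text{with }1\le a\le tm\text{ and }2tm<b\le2tm+m.$$
The term $a+ib$ lies in the interval $(2tmi,\,2tm(i+1)]$, so the value of a term determines its index. It follows that these progressions form a linear hypergraph on $[N]$ of maximum degree at most $m$. There are $tm^2$ of them, so the average degree is $m/2$. Theorem \ref{thm:main}(a) gives $W_\ell(t,k)\le N=t^{(1+o(1))t}$.

In the other direction, every element of $[N]$ lies in at most $2N$ progressions of length $t$. By the local lemma, a random colouring from the lists has no monochromatic progression with positive probability whenever $ek^{1-t}(2tN+1)\le1$.
\end{proof}

Schur triples have bounded size, so here the standard containers are enough. We need two known results. The first is due to Eberhard, Green and Manners \cite{EGM}.

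\begin{thm}\label{thm:egm}
For every $\eps>0$ there is a non-empty finite set $A$ of positive integers with no sum-free subset larger than $(1/3+\eps)|A|$.
\end{thm}

The second is the container theorem \cite{BMS,ST} for Schur triples, combined with Green's arithmetic removal lemma \cite{green}.

\begin{thm}\label{thm:sumfree}
For every $\delta>0$ there is $C$ such that, for all large $N$, there is a family of at most $\exp(C\sqrt N\log N)$ subsets of $[N]$ with the following properties. Every sum-free subset of $[N]$ is contained in a member of the family, and every member is the union of a sum-free set and at most $\delta N$ further elements.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
For the lower bound we use Erd\H{o}s's random dilates \cite{erdos}. For each colour $c$ choose $\xi_c\in[0,1)$ uniformly and independently. Allow $c$ at $x$ if the fractional part of $\xi_cx$ lies in $(1/3,2/3)$. The set on which $c$ is allowed is sum-free. A given $x$ has no allowed colour in its list with probability $(2/3)^k$, so a good colouring of $[N]$ exists whenever $N<(3/2)^k$.

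For the upper bound fix a small $\eps>0$. Take $A$ from Theorem \ref{thm:egm} and put
$$a=\max A,\qquad M=\lceil(2/3-4\eps)^{-2k}\rceil,\qquad N=aM,\qquad K=\lceil k/\eps\rceil.$$
Give $v\in[N]$ a weight equal to the number of $x\in[M]$ with $v\in xA$. Each weight is at most $|A|$, and the total weight is $M|A|$. A sum-free set contains at most $(1/3+\eps)|A|$ elements of each dilate $xA$. Hence every member of the family in Theorem \ref{thm:sumfree}, applied with $\delta=\eps/a$, has weight at most $(1/3+2\eps)M|A|$.

Let $\mathcal Z$ consist of all $K$-tuples of complements of such members. For each $\mathbf Z\in\mathcal Z$, the weighted average of $z(v)/K$ is at least $2/3-2\eps$. By convexity, $\mu(\mathbf Z)\ge M(2/3-3\eps)^k$. On the other hand $\log|\mathcal Z|=O_\eps(k^2\sqrt M)$, which is exponentially smaller. By Lemma \ref{lem:lists} there are lists for which every member of $\mathcal Z$ traps a vertex. A colouring from these lists with sum-free colour classes would give a member of $\mathcal Z$ which traps none. So $S_\ell(k)\le N$ for large $k$, and we let $\eps$ tend to $0$.
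\end{proof}

\section{Concluding remarks and open problems}\label{s:concluding}

We have found the degree which forces an almost regular linear hypergraph of large uniformity not to be $k$-choosable, and deduced that list Hales--Jewett numbers are essentially quadratic. We have not determined their exact order, since the bounds in Theorem \ref{thm:hj} differ by a factor of order $\log t$. The same factor separates the exponents in Theorem \ref{thm:vdw}.

\begin{qn}
Is $\HJ_\ell(t,2)=o(t^2)$? Is $W_\ell(t,2)$ at most exponential in $t$?
\end{qn}

By Theorem \ref{thm:main}(b), the degree condition behind our upper bounds cannot be substantially weakened. A positive answer would have to use more of the structure of lines or progressions, perhaps through lists in which each colour is confined to a subspace or a progression.

We used almost regularity to compare the number of edges meeting a set with the size of that set. For fixed uniformity, large average degree alone is enough to prevent $k$-choosability \cite{ST}, and it is natural to ask what is lost when the uniformity grows.

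\begin{qn}
Let $k$ be fixed. Does average degree $r^{(1+o(1))r}$ prevent every linear $r$-uniform hypergraph from being $k$-choosable?
\end{qn}

For Schur triples we do not know whether $S_\ell(k)^{1/k}$ converges, which parallels the question raised in \cite{FHLX} for triangles. Finally, our methods lose constant factors in the base of the exponent. They therefore do not decide whether $R_\ell(K_r,2)=R(K_r,2)$, which was asked in \cite{ABKKS}.

\end{document}
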